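\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\del}{\partial}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\sn}{\mathrm{sn}}

\begin{document}

\title[A short proof of the long-period limit]{A short proof of the long-period limit of periodic traveling waves for the derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55, 35C07; Secondary 34C25, 33E05}
\keywords{derivative nonlinear Schr\"odinger equation, solitons, periodic traveling waves, long-period limit, period function}

\begin{abstract}
M.~Hayashi constructed exact periodic traveling waves of the derivative nonlinear Schr\"odinger equation and proved that they converge to the solitons, pointwise and in every $H^m$ and $C^m$ norm, as the period tends to infinity. We give a short elementary proof of these results. After one change of variables, the period is an integral whose integrand is monotone in the energy, and the profiles are bounded by $C/|x|$ uniformly in the period. Convergence then follows from continuous dependence on initial data. Exponentially and algebraically decaying solitons are treated by the same argument, and nothing about elliptic functions is needed beyond their definition.
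\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
The derivative nonlinear Schr\"odinger equation is an integrable model for Alfv\'en waves in a plasma (see \cite{M76, KN78}). One of its gauge equivalent forms on the line is
\begin{equation}
\label{DNLS}
i\del_t u+\del_x^2u+\frac{i}{2}|u|^2\del_xu-\frac{i}{2}u^2\del_x\overline{u}+\frac{3}{16}|u|^4u=0 .
\end{equation}
For real $\Phi$, the traveling wave $e^{i\omega t+i\frac c2(x-ct)}\Phi(x-ct)$ solves \eqref{DNLS} exactly when
\begin{equation}
\label{ELL}
-\Phi''+\Big(\omega-\frac{c^2}{4}\Big)\Phi+\frac c2\Phi^3-\frac{3}{16}\Phi^5=0 .
\end{equation}
Under the condition
\begin{equation}
\label{WC}
\omega>c^2/4,\quad\text{or}\quad \omega=c^2/4\ \text{ and }\ c>0,
\end{equation}
the equation \eqref{ELL} has the positive even solution $\Phi_{\omega,c}$ given by
\begin{equation}
\label{soliton}
\Phi_{\omega,c}^2(x)=
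\begin{cases}
\dfrac{4\omega-c^2}{\sqrt\omega\cosh(\sqrt{4\omega-c^2}\,x)-c/2}&\text{if }\omega>c^2/4,\\[12pt]
\dfrac{4c}{(cx)^2+1}&\text{if }\omega=c^2/4\text{ and }c>0
\end{cases}
\end{equation}
(see \cite{KN78, CO06}). These are the solitons. In the second case, called massless, the decay is only algebraic.

Hayashi \cite{H19} showed that every soliton \eqref{soliton} is a limit of explicit solutions of \eqref{ELL} on the torus $\T_{2L}=\R/2L\Z\simeq[-L,L]$ as $L\to\infty$. For $c=0$ these periodic solutions had been studied by Angulo and Natali \cite{AN09}. The aim of this paper is to give a simpler proof of Hayashi's theorems.

\subsection{Main results}
By a \emph{single-bump} function on $\T_{2L}$ we mean an even $2L$-periodic function which is strictly decreasing on $[0,L]$. We set
\begin{gather*}
\alpha_0:=\frac13\Big(4c+\sqrt{48\omega+4c^2}\Big),\qquad
\alpha_1:=4\sqrt\omega+2c=\Phi_{\omega,c}^2(0),\\
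L_0=L_0(\omega,c):=\frac{2\pi}{\sqrt{\alpha_0\sqrt{48\omega+4c^2}}}.
\end{gather*}
We will see that $0<\alpha_0<\alpha_1$ under \eqref{WC}. The first theorem contains \cite[Theorem 1.1 and Remarks 1.1, 1.2]{H19}, with the same threshold $L_0$.

\begin{theorem}
\label{thm:1}
Assume \eqref{WC}. The equation \eqref{ELL} has a positive single-bump solution on $\T_{2L}$ if and only if $L>L_0$. This solution $\Phi^L_{\omega,c}$ is unique, and
\begin{equation}
\label{formula}
\big(\Phi^L_{\omega,c}(x)\big)^2=\eta_3\,\frac{\dn^2\big(\frac{x}{2g};k\big)}{1+\beta^2\sn^2\big(\frac{x}{2g};k\big)},\qquad x\in[-L,L],
\end{equation}
where $\eta_3\in(\alpha_0,\alpha_1)$, $g>0$, $k\in(0,1)$ and $\beta>0$ depend on $(L,\omega,c)$. The maximum $\eta_3$ is strictly increasing in $L$. As $L\downarrow L_0$ we have $\Phi^L_{\omega,c}\to\sqrt{\alpha_0}$ uniformly, and as $L\to\infty$ we have $\Phi^L_{\omega,c}(x)\to\Phi_{\omega,c}(x)$ for every $x\in\R$.
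\end{theorem}

The second theorem is \cite[Theorems 1.2 and 1.3]{H19}.

\begin{theorem}
\label{thm:2}
Assume \eqref{WC}. For every integer $m\ge0$,
\begin{equation*}
\lim_{L\to\infty}\|\Phi^L_{\omega,c}-\Phi_{\omega,c}\|_{H^m([-L,L])}
=\lim_{L\to\infty}\|\Phi^L_{\omega,c}-\Phi_{\omega,c}\|_{C^m([-L,L])}=0 .
\end{equation*}
\end{theorem}

\begin{remark}
The associated traveling wave is $2L$-periodic in $x$ when its speed belongs to $\frac{2\pi}{L}\Z$. Our proof also allows speeds $c_L\to c$ of this form; see Remark \ref{rem:speed}.
\end{remark}

The proof in \cite{H19} has three main steps. First, the monotonicity of the modulus $k$ and of the period is obtained by differentiation and a case analysis. Second, the pointwise limit is computed from \eqref{formula}, separately for the two types of solitons. Third, the limit of the mass is computed, again in two cases, from an elliptic integral of the third kind, the asymptotics of complete elliptic integrals and Legendre's relation. The Br\'ezis--Lieb lemma then gives convergence in $L^2$, which is upgraded by a bootstrap argument.

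We replace these steps with two observations about a single integral,
\begin{equation}
\label{key}
x=4\int_\tau^\infty\frac{ds}{\sqrt{(s^2+P)(s^2+Q)}},
\end{equation}
which parametrizes the profile on $(0,L]$ by $\tau\ge0$. The first is that the integrand depends only on $P+Q$ and $PQ$, and both of these are monotone in the energy by Vi\`ete's formulae. This gives the monotonicity of the period without any differentiation. The second is that a crude upper bound for \eqref{key} gives
\begin{equation*}
\Phi^L_{\omega,c}(x)\le\frac{8}{\sqrt{\alpha_0}\,|x|}\qquad(0<|x|\le L).
\end{equation*}
This bound is independent of $L$ and square integrable at infinity. It therefore turns local convergence, which is automatic for an ordinary differential equation, into convergence in all the norms of Theorem \ref{thm:2}.

\subsection{Related work and remarks}
The statements above are due to Hayashi, and our contribution is the proof. We start from the same quadrature as \cite{AN09, H19}, and we keep the notation of \cite{H19} for the roots $\eta_j$ and the parameters in \eqref{formula}. This quadrature is also used by Hakkaev, Stanislavova and Stefanov \cite{HSS} in their study of spectral stability. A larger family of periodic waves is classified by Chen, Pelinovsky and Upsal \cite{CPU}. For the focusing cubic-quintic equation, which corresponds to $c<0$, Alves and Natali \cite{AlN} treat the monotonicity of the period by differentiating the modulus and the complete elliptic integral. A general criterion for such monotonicity is due to Chicone \cite{C87}.

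The change of variables leading to \eqref{key} is classical. It is the reduction of an elliptic integral to Carlson's symmetric form, the right-hand side of \eqref{key} being $4R_F(\tau^2,\tau^2+P,\tau^2+Q)$; see \cite[\S\S19.16, 19.29]{DLMF}. For $\tau=0$ it is Gauss's integral for the arithmetic-geometric mean of $\sqrt P$ and $\sqrt Q$; see \cite[Chapter 1]{BB87}. We verify the change of variables directly and use none of these results. We are not aware of an earlier use of the two observations above in this problem.

\subsection{Organization of the paper}
Section \ref{sec:2} fixes notation and describes the cubic polynomial associated with \eqref{ELL}. Theorem \ref{thm:1} is proved in Section \ref{sec:3}, and Theorem \ref{thm:2} in Section \ref{sec:4}.

\section{Preliminaries}
\label{sec:2}
For $0<k<1$, the Jacobi functions $\sn$ and $\dn$ are defined by
\begin{equation}
\label{jacobi}
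\sn(z;k)=\sin\varphi,\quad \dn(z;k)=\sqrt{1-k^2\sin^2\varphi},\quad\text{where }
z=\int_0^\varphi\frac{d\theta}{\sqrt{1-k^2\sin^2\theta}} .
\end{equation}

From now on we assume \eqref{WC}. Then $\alpha_1>0$, and the constants $a:=\omega-c^2/4$ and $\alpha_2:=4\sqrt\omega-2c$ are nonnegative. Put
\begin{equation*}
G(y):=-y^3+4cy^2+16ay=y(\alpha_1-y)(y+\alpha_2).
\end{equation*}
The equation \eqref{ELL} reads $16\Phi''=\Phi\,G'(\Phi^2)$, so every solution satisfies
\begin{equation}
\label{energy}
16(\Phi')^2=G(\Phi^2)-h
\end{equation}
for some constant $h$.

By Rolle's theorem, $G'$ has one zero in $[-\alpha_2,0]$ and one in $(0,\alpha_1)$. By the quadratic formula the latter is $\alpha_0$. Hence $G$ is strictly decreasing on $(-\infty,-\alpha_2]$, strictly increasing on $[0,\alpha_0]$, and strictly decreasing on $[\alpha_0,\infty)$. Let $h_0:=G(\alpha_0)>0$. Inverting these three branches, we obtain continuous functions $\eta_1,\eta_2,\eta_3$ of $h\in[0,h_0]$ such that
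\begin{equation}
\label{factor}
G(y)-h=(y-\eta_1)(y-\eta_2)(\eta_3-y).
\end{equation}
As $h$ increases from $0$ to $h_0$, the root $\eta_1$ decreases from $-\alpha_2$, the root $\eta_2$ increases from $0$ to $\alpha_0$, and the root $\eta_3$ decreases from $\alpha_1$ to $\alpha_0$, all strictly. Comparing coefficients in \eqref{factor} gives
\begin{equation}
\label{viete}
\eta_1+\eta_2+\eta_3=4c,\qquad -\eta_1(\eta_2+\eta_3)=\eta_2\eta_3+16a .
\end{equation}
Finally, we define
\begin{equation*}
P:=\eta_3(\eta_2-\eta_1),\qquad Q:=\eta_2(\eta_3-\eta_1),\qquad R:=\eta_3(\eta_3-\eta_1).
\end{equation*}
For $0<h<h_0$ we have $\eta_1<0<\eta_2<\eta_3$, and therefore $0<Q<P<R$.

\section{Existence of periodic traveling waves}
\label{sec:3}

\subsection{Construction of the solutions}
For $0<h<h_0$, let $U_h$ be the solution of \eqref{ELL} with $U_h(0)=\sqrt{\eta_3}$ and $U_h'(0)=0$. It satisfies \eqref{energy}, whose right-hand side is positive for $\sqrt{\eta_2}<\Phi<\sqrt{\eta_3}$ and has simple zeros at both endpoints. Thus $U_h$ decreases strictly from $\sqrt{\eta_3}$ to $\sqrt{\eta_2}$ on a bounded interval $[0,\ell(h)]$, on which
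\begin{equation}
\label{quadrature}
x=2\int_{U_h^2(x)}^{\eta_3}\frac{dy}{\sqrt{y\,(G(y)-h)}} .
\end{equation}
By reflection at $0$ and at $\ell(h)$, it is a positive single-bump solution on $\T_{2\ell(h)}$.

Conversely, let $\Phi$ be a positive single-bump solution on $\T_{2L}$. Since $\Phi'(0)=\Phi'(L)=0$, the identity \eqref{energy} shows that $G$ takes the same value $h$ at the two positive points $\Phi^2(L)<\Phi^2(0)$. These points must lie on opposite sides of $\alpha_0$, so $0<h<h_0$ and $\Phi^2(0)=\eta_3(h)$. Hence $\Phi=U_h$ and $L=\ell(h)$.

\begin{lemma}
\label{lem:param}
Let $0<h<h_0$. For each $x\in(0,\ell(h)]$ there is $\tau\ge0$ such that
\begin{equation}
\label{param}
U_h^2(x)=\eta_3\,\frac{\tau^2+Q}{\tau^2+R},\qquad
x=4\int_\tau^\infty\frac{ds}{\sqrt{(s^2+P)(s^2+Q)}} .
\end{equation}
The point $x=\ell(h)$ corresponds to $\tau=0$.
\end{lemma}

\begin{proof}
In \eqref{quadrature} we substitute $y=\eta_3(s^2+Q)/D$, where $D:=s^2+R$. This function of $s$ increases from $\eta_2$ to $\eta_3$ on $[0,\infty)$. Using $\eta_3Q=\eta_2R$, we find
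\begin{gather*}
y-\eta_1=\frac{(\eta_3-\eta_1)(s^2+P)}{D},\qquad
y-\eta_2=\frac{(\eta_3-\eta_2)s^2}{D},\\
\eta_3-y=\frac{\eta_3(R-Q)}{D},\qquad
\frac{dy}{ds}=\frac{2\eta_3(R-Q)s}{D^2}.
\end{gather*}
Since $(\eta_3-\eta_1)(\eta_3-\eta_2)=R-Q$, it follows from \eqref{factor} that
\begin{equation*}
y\,(G(y)-h)=\frac14\Big(\frac{dy}{ds}\Big)^2(s^2+P)(s^2+Q).
\end{equation*}
This turns \eqref{quadrature} into \eqref{param}.
\end{proof}

\subsection{Monotonicity of the period}

\begin{proposition}
\label{prop:period}
The function $\ell$ is a strictly decreasing bijection from $(0,h_0)$ onto $(L_0,\infty)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:param},
\begin{equation}
\label{period}
\ell(h)=4\int_0^\infty\frac{ds}{\sqrt{s^4+(P+Q)s^2+PQ}} ,
\end{equation}
and the right-hand side is continuous on $(0,h_0]$. Let $p:=\eta_2\eta_3$. From \eqref{viete} we get
\begin{gather}
\label{p}
p=\eta_1^2-4c\eta_1-16a=(\alpha_1-\eta_1)(-\alpha_2-\eta_1),\\
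\label{PQ}
P+Q=3p+16a,\qquad PQ=p\,(2p+16a+\eta_1^2).
\end{gather}
Since $\eta_1$ decreases strictly from $-\alpha_2\le 0$, both $p$ and $\eta_1^2$ increase strictly with $h$. So do $P+Q$ and $PQ$, and hence $\ell$ is strictly decreasing.

As $h\downarrow0$ we have $p\to0$, and monotone convergence gives
\begin{equation*}
\ell(h)\to4\int_0^\infty\frac{ds}{s\sqrt{s^2+16a}}=\infty .
\end{equation*}
At $h=h_0$ we have $\eta_2=\eta_3=\alpha_0$ and $\eta_1=4c-2\alpha_0$. Thus $P=Q=\alpha_0\sqrt{48\omega+4c^2}$, and the right-hand side of \eqref{period} equals $2\pi/\sqrt P=L_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
We have seen that the positive single-bump solutions on $\T_{2L}$ are exactly the functions $U_h$ with $\ell(h)=L$. By Proposition \ref{prop:period}, there is none if $L\le L_0$, and there is exactly one if $L>L_0$, namely
\begin{equation*}
\Phi^L_{\omega,c}:=U_h,\qquad h=\ell^{-1}(L).
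\end{equation*}

To obtain \eqref{formula}, we set
\begin{equation*}
g:=\frac{2}{\sqrt P},\qquad k^2:=1-\frac QP,\qquad \beta^2:=\frac RP-1,
\end{equation*}
and substitute $s=\sqrt P\cot\theta$ and $\tau=\sqrt P\cot\varphi$ in \eqref{param}. The result is
\begin{equation*}
U_h^2(x)=\eta_3\,\frac{1-k^2\sin^2\varphi}{1+\beta^2\sin^2\varphi},\qquad
\frac{x}{2g}=\int_0^\varphi\frac{d\theta}{\sqrt{1-k^2\sin^2\theta}} .
\end{equation*}
By \eqref{jacobi} this is \eqref{formula} on $(0,L]$, and hence on $[-L,L]$ by evenness and continuity.

Both $L\mapsto h$ and $h\mapsto\eta_3$ are strictly decreasing, so $\eta_3$ is strictly increasing in $L$. As $L\downarrow L_0$ we have $h\to h_0$, so the extreme values $\sqrt{\eta_2}$ and $\sqrt{\eta_3}$ of $\Phi^L_{\omega,c}$ both tend to $\sqrt{\alpha_0}$.

As $L\to\infty$ we have $h\to0$. Hence the initial data $(\sqrt{\eta_3},0)$ of $\Phi^L_{\omega,c}$ at $x=0$ tend to the initial data $(\sqrt{\alpha_1},0)$ of $\Phi_{\omega,c}$. All these functions solve \eqref{ELL} on $\R$, so continuous dependence on initial data gives
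\begin{equation}
\label{local}
\big(\Phi^L_{\omega,c},\del_x\Phi^L_{\omega,c}\big)\to\big(\Phi_{\omega,c},\del_x\Phi_{\omega,c}\big)
\quad\text{locally uniformly on }\R .
\end{equation}
This completes the proof. \qed

\begin{remark}
The limit of the modulus found in \cite{H19} is not needed here, but it can be read off from \eqref{p} and \eqref{PQ}. As $h\to0$, the quantity $(1-k^2)/(2-k^2)^2=PQ/(P+Q)^2$ tends to $0$ if $a>0$. If $a=0$, it equals $(2+\eta_1^2/p)/9$ and tends to $2/9$. Thus $k\to1$ in the first case and $k\to1/\sqrt2$ in the second.
\end{remark}

\section{The long-period limit}
\label{sec:4}
In this section we write $\Phi^L=\Phi^L_{\omega,c}$ and $\Phi^\infty=\Phi_{\omega,c}$.

\subsection{Uniform decay}

\begin{lemma}
\label{lem:decay}
For $L>L_0$ and $0<|x|\le L$ we have $\Phi^L(x)\le 8/(\sqrt{\alpha_0}\,|x|)$.
\end{lemma}

\begin{proof}
We may assume $x>0$. Let $\tau$ be as in \eqref{param}. Since $P>Q$ and $2(s^2+Q)\ge(s+\sqrt Q)^2$,
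\begin{equation*}
x\le4\int_\tau^\infty\frac{ds}{s^2+Q}\le\frac{8}{\tau+\sqrt Q}.
\end{equation*}
Since $R>\eta_3^2$ and $\eta_3>\alpha_0$, we conclude that
\begin{equation*}
\big(\Phi^L(x)\big)^2=\eta_3\,\frac{\tau^2+Q}{\tau^2+R}\le\frac{(\tau+\sqrt Q)^2}{\alpha_0}\le\frac{64}{\alpha_0x^2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
Fix $j\ge0$. Every solution of \eqref{ELL} satisfies $\del_x^j\Phi=\Pi_j(\Phi,\Phi')$, where the polynomials $\Pi_j$ are defined by
\begin{equation*}
\Pi_0(u,v)=u,\qquad \Pi_{j+1}=v\,\del_u\Pi_j+\tfrac1{16}uG'(u^2)\,\del_v\Pi_j .
\end{equation*}
Hence \eqref{local} implies that
\begin{equation}
\label{local-j}
w_L:=\del_x^j(\Phi^L-\Phi^\infty)\to0\quad\text{locally uniformly on }\R .
\end{equation}
Next, $0<\Phi^L\le\sqrt{\alpha_1}$, and \eqref{energy} with $h>0$ gives
\begin{equation*}
16(\del_x\Phi^L)^2\le G\big((\Phi^L)^2\big)\le\alpha_1(\alpha_1+\alpha_2)(\Phi^L)^2 .
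\end{equation*}
Since $\Pi_j(0,0)=0$ and $\Pi_j$ is Lipschitz on bounded sets, it follows that $|\del_x^j\Phi^L|\le C\Phi^L$ with $C$ independent of $L$. By Lemma \ref{lem:decay} there is $C_j$, independent of $L$, such that
\begin{equation}
\label{tail}
|\del_x^j\Phi^L(x)|\le\frac{C_j}{|x|}\qquad(0<|x|\le L).
\end{equation}
By \eqref{local-j}, the same bound holds for $\del_x^j\Phi^\infty$ on $\R\setminus\{0\}$. Therefore, for $0<r<L$,
\begin{align*}
\|w_L\|_{L^\infty([-L,L])}&\le\|w_L\|_{L^\infty([-r,r])}+\frac{2C_j}{r},\\
\|w_L\|_{L^2([-L,L])}^2&\le2r\|w_L\|_{L^\infty([-r,r])}^2+\frac{8C_j^2}{r}.
\end{align*}
Letting first $L\to\infty$ and then $r\to\infty$, we see that both left-hand sides tend to $0$. Summing over $j=0,\dots,m$ proves the theorem. \qed

\begin{remark}
\label{rem:speed}
Suppose that $c_L\to c$ as $L\to\infty$ and that each $(\omega,c_L)$ satisfies \eqref{WC}. By continuity of $L_0$, the solution $\Phi^L_{\omega,c_L}$ exists for large $L$. Lemma \ref{lem:decay} at $x=L$ gives $\eta_2\to0$, and so $G(\eta_3)=G(\eta_2)\to0$, where $G$ is now formed with $c_L$. As $\eta_3\in[\alpha_0,\alpha_1]$, this forces $\eta_3\to4\sqrt\omega+2c$. Continuous dependence on initial data and parameters then yields \eqref{local-j} for $\Phi^L_{\omega,c_L}-\Phi_{\omega,c}$, and the constants in \eqref{tail} remain bounded. By the Leibniz rule, local convergence of all derivatives and the bounds $O(1/|x|)$ for $1\le|x|\le L$ also hold for
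\begin{equation*}
e^{i\frac{c_L}{2}x}\Phi^L_{\omega,c_L}-e^{i\frac c2x}\Phi_{\omega,c}.
\end{equation*}
The last step of the proof shows that this difference tends to $0$ in $H^m([-L,L])$ and in $C^m([-L,L])$ for every $m$. For $c_L\in\frac{2\pi}{L}\Z$, this is the convergence of periodic traveling waves of \eqref{DNLS} stated in \cite[Remark 1.4]{H19}.
\end{remark}

\end{document}
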